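# Sharp Brightness Limit of Domain-engineered Crystals for Pure Photon Sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multi-photon experiments need photon pairs that are pure, bright and efficiently heralded. Gaussian domain engineering buys purity with brightness: in a crystal of fixed length, the pair rate falls to zero as the purity approaches one. Here we show that this is avoided by shaping the phase-matching function only within the passband of a filter, and we determine the exact brightness limit at unit purity for all non-zero group-velocity mismatches. Under symmetric group-velocity matching, the limit is one half of the unfiltered rate of a periodically poled crystal. We also give a crystal of five periodically poled blocks with purity above 99.999% and filter heralding efficiency above 99%, about 40% brighter than the Gaussian design with the highest reported purity. All results are analytical and refer to the standard low-gain model.

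---

Interference between independent photons underlies photonic quantum computing and networking, and its visibility is limited by the spectral purity of the photons. In parametric down-conversion (PDC), purity can be designed into the source through the pump spectrum and the poling of the crystal. Crystal length is limited by fabrication, and pump power must be shared among many sources. It therefore matters how many pure pairs a given crystal can produce.

At low gain and in fixed spatial modes, the joint spectral amplitude (JSA) at signal and idler detunings $x$ and $y$ is

$$f(x,y)=\alpha(x+y)\,\phi(ax+by),\qquad \phi(k)=\int_{-L/2}^{L/2}g(z)e^{ikz}\,dz. \tag{1}$$

Here $\alpha$ is the pump envelope, with $\|\alpha\|=1$, and $\phi$ is the phase-matching function (PMF) of a crystal of length $L$. The inverse group-velocity mismatches $a=k_p'-k_s'$ and $b=k_p'-k_i'$ are taken to be non-zero. The complex function $g$ is the slowly varying non-linearity set by the local duty cycle and phase of the poling. It obeys $|g|\le1$, and $g=1$ is periodic poling. Symmetric group-velocity matching (GVM) means $b=-a$, and allows signal and idler to be used interchangeably [1].

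An unfiltered JSA is separable only if the pump and the PMF are both Gaussian [2]. Brańczyk et al. introduced Gaussian non-linearity profiles for this purpose [3], and several poling algorithms followed [4–6]. A finite crystal truncates the profile $e^{-z^2/2\sigma^2}$, so the width $\sigma$ trades purity against brightness. Pickston et al. chose $\sigma=L/4.7$ and measured a purity of at least 98.0%, with theoretical values of 98.7% for their pump and up to 99.9% for a shaped one [7]. Faleo et al. shaped the pump and narrowed the profile to $\sigma=L/6.04$, predicting 99.99% and measuring an upper bound of 99.93% [8]. Spectral filtering has been analysed for prescribed pump and PMF shapes, where it raises purity at a cost in rate and heralding efficiency [9,10].

Here we treat the poling, the pump and the filters as one design problem. We show that unit purity can be approached at non-vanishing brightness, and we prove the largest brightness at which this is possible. We then give a narrow-band design that exceeds the theoretical purity and the brightness of both Refs. [7] and [8], for less than 1% heralding loss.

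Filters with amplitude transmissions $0\le T_s,T_i\le1$ leave the state $\psi=T_s(x)T_i(y)f(x,y)$. Filter phases play no role. The purity is $P=\sum_j\lambda_j^2$, where $\lambda_j$ are the normalised Schmidt weights of $\psi$. The filter heralding efficiency $H$ is the probability that one photon passes its filter given that the other has [9]. We define the brightness at fixed pump energy as

$$B=\frac{\|\psi\|^2}{2\pi L},\qquad \eta=|a-b|\,B. \tag{2}$$

For $a\ne b$, Parseval's theorem shows that $\eta$ is the pair rate relative to an unfiltered, periodically poled crystal of the same length. An unfiltered Gaussian profile has $\eta=\sqrt\pi\,\mathrm{erf}(r)/2r$, where $r=L/2\sigma$. This is 0.377 for Ref. [7] and 0.293 for Ref. [8].

The ends of a Gaussian crystal radiate into the centre of the photon spectrum, where a filter cannot separate them from the wanted emission. A chirp $e^{i\kappa z^2/2}$ changes this. Position $z$ then emits near $k=-\kappa z$, so the ends radiate at the edges of the spectrum. Apodized chirped gratings are well known in frequency conversion [11]. Schlosser et al. recently used a chirped Gaussian profile to obtain broadband pairs, in a setting where purity was not required [12]. The correlation caused by the crystal chirp can, however, be cancelled by a pump chirp.

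Choose a chirp $\kappa>0$, a margin $0<\delta<1$ and a width $\sigma$ with $\kappa\sigma^2\ge9$, allowing $\sigma=\infty$. Set $\gamma=\sigma^{-2}-i\kappa$, $z_0=(1-\delta)L/2$ and $z_1=z_0+0.3\,\delta L$. Our crystal is

$$g(z)=w(z)e^{-\gamma z^2/2},\qquad w(z)=\tfrac12\Big[\mathrm{erf}\big(\sqrt{\kappa/2}\,(z+z_1)\big)-\mathrm{erf}\big(\sqrt{\kappa/2}\,(z-z_1)\big)\Big]. \tag{3}$$

Top-hat filters pass $|x|\le p$ and $|y|\le q$, where $|a|p+|b|q=\kappa z_0$. The pump is

$$\alpha(\Omega)\propto e^{ab\,\Omega^2/2\gamma}\quad\text{for }|\Omega|\le p+q, \tag{4}$$

and zero otherwise. Within the passband the PMF is exponentially close to $\phi_0(k)=\sqrt{2\pi/\gamma}\,e^{-k^2/2\gamma}$. The product of $\phi_0$ and the pump is separable for all $a$ and $b$, because

$$(ax+by)^2-ab(x+y)^2=a(a-b)x^2+b(b-a)y^2. \tag{5}$$

This is the usual Gaussian condition, with a complex width. The resulting brightness is governed by

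$$B_*=\frac{1}{\big(\sqrt{|a|}+\sqrt{|b|}\big)^2}. \tag{6}$$

**Theorem 1.** *Let $N=\kappa\delta^2L^2/4$ and $\epsilon=4N^{-1/2}\exp(L^2/8\sigma^2-2N/25)$, and suppose $\epsilon<1$. The source of Eqs. (3) and (4) has $1-P\le2\epsilon^2$. For $\sigma=\infty$ and $p/q=\sqrt{|b/a|}$, it has $B\ge(1-\epsilon)^2(1-\delta)B_*$.*

The impurity thus falls exponentially with the chirp while the brightness stays finite. No other pump or poling pattern does better in this limit.

**Theorem 2.** *Fix $a$, $b$ and $L$, and take any sequence of pumps, profiles and filters with $P\to1$. If $ab<0$, assume that the filters have uniformly bounded total variation. Then $\limsup B\le B_*$. If $ab<0$ and there are no filters, then $B\to0$.*

The assumption on the filters admits single-peaked band-pass filters of any shape and width. All proofs are in the Supplementary Material.

Under symmetric GVM, Eq. (6) gives $\eta=1/2$. A finite $\sigma$ exchanges some of this brightness for heralding efficiency. With $p=q$, taking $\kappa\to\infty$ and then $\delta\to0$ gives unit purity with

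$$\eta=\frac{\sqrt\pi}{2r}\,\frac{\mathrm{erf}^2(r/\sqrt2)}{\mathrm{erf}(r)},\qquad H=\frac{2\,\mathrm{erf}^2(r/\sqrt2)}{\mathrm{erf}^2(r/\sqrt2)+\mathrm{erf}^2(r)}. \tag{7}$$

Any heralding loss, however small, therefore permits unit purity at non-zero brightness. By Eq. (5), signal and idler occupy the same spectral mode.

This limit requires a large bandwidth. For $ab<0$, the proof of Theorem 2 shows that this is unavoidable: any source approaching unit purity at finite brightness has a diverging bandwidth. Theorem 1 survives higher-order dispersion in the limit of long crystals. For a 30 mm KTP crystal, however, the chirps its bound calls for lie far outside the range of Eq. (1).

For such crystals we apply the same principle without a chirp. Under symmetric GVM, let

$$g(z)=1\quad\text{for}\quad \frac{2|z|}{L}\in[0,\,0.433]\cup[0.606,\,0.690]\cup[0.9855,\,1], \tag{8}$$

and $g=0$ elsewhere. This describes five periodically poled blocks separated by unpoled gaps. Gaps have been used before in deleted-domain apodization [13] and in multi-stage pair sources [14]. Here they are placed so that, within the passband, the crystal acts like an untruncated Gaussian with $\sigma\approx L/5.2$ and a peak non-linearity 11% above that of periodic poling.

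**Theorem 3.** *Let $b=-a$. Take the crystal of Eq. (8), the pump $\alpha(\Omega)\propto\exp[-0.07275\,(a\Omega L/2)^2]$, and top-hat filters passing $|x|,|y|\le7/(|a|L)$. Then $1-P<7\times10^{-6}$, $\eta>0.41$, and $H>0.99$ in both arms.*

For 30 mm of KTP, with $|a|\approx0.15$ ps/mm [15], this calls for a 1.4 ps Gaussian pump and filters about 4 nm wide. Table I compares the designs.

| Crystal | Purity | Brightness $\eta$ | Filter heralding efficiency $H$ |
|---|---|---|---|
| Gaussian, $\sigma=L/4.7$ [7] | 98.7% (up to 99.9% with pump shaping) | 0.377 | $\approx1$ |
| Gaussian, $\sigma=L/6.04$ [8] | 99.99% | 0.293 | 1 |
| Five blocks | $>99.999\%$ | $>0.41$ | $>0.99$ |
| Chirped, $\sigma=L/4.4$ | $\to100\%$ | 0.381 | 0.974 |
| Chirped, $\sigma=\infty$ | $\to100\%$ | 0.5 (optimal) | 2/3 |

*Table I. Designs for symmetric GVM at equal crystal length and pump energy. The first two purities are the theoretical values reported in those works, and the corresponding $\eta$ is evaluated from their target profiles. The last three rows hold within Eq. (1), which omits domain discretisation, fabrication errors and higher-order dispersion.*

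Equation (6) also applies without GVM. It remains finite at $a=b$, which is the case of near-degenerate type-0 PDC. The large non-linear coefficient of that process can therefore yield pure pairs at $B=1/4|a|$. The price is $H=1/2$, since the pump band is twice as wide as each filter. Up to refractive-index and mode-overlap factors, $d_{\rm eff}^2B_*$ ranks processes by their largest rate of pure pairs.

Several questions remain. For $ab<0$, Theorem 2 constrains only the limit $P\to1$, and we do not know the optimal brightness at a prescribed purity or heralding efficiency. In particular, neither Eq. (7) nor Eq. (8) is claimed to be optimal. Cavities, time gates and temporal-mode filters lie outside the model. An experiment will also have to control the pump phase and multi-pair emission, which limit the visibilities measured so far [8].

## Supplementary Material

The largest Schmidt weight obeys $\lambda_1^2\le P\le\lambda_1$. Suppose $\psi_0$ is separable and $\|\psi-\psi_0\|\le\epsilon\|\psi_0\|$ with $\epsilon<1$. The sine of the angle between the two states is then at most $\epsilon$, so $\lambda_1\ge1-\epsilon^2$. Hence

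$$1-P\le2\epsilon^2,\qquad \|\psi\|\ge(1-\epsilon)\|\psi_0\|. \tag{S1}$$

**Proof of Theorem 1.** Put $\Delta=\delta L/2$ and $\mu=\sigma^{-2}$, so that $N=\kappa\Delta^2$. The taper $w$ is the indicator of $[-z_1,z_1]$ convolved with a normalised Gaussian of variance $1/\kappa$. Thus $0\le w\le1$ and $|g|\le1$.

If Eq. (3) is extended to the whole line, its PMF is $\int_{-z_1}^{z_1}M\,d\zeta$, where a Gaussian integral gives

$$M(\zeta,k)=\sqrt{\frac{\kappa}{\kappa+\gamma}}\,\exp\frac{-\kappa\gamma\zeta^2+2i\kappa\zeta k-k^2}{2(\kappa+\gamma)}.$$

Completing the square shows that $\int_{-\infty}^{\infty}M\,d\zeta=\phi_0(k)$. The real part of the exponent is

$$-\frac{\kappa(\kappa\zeta+k)^2+\mu k^2+\kappa\mu(\kappa+\mu)\zeta^2}{2[(\kappa+\mu)^2+\kappa^2]}\le-\frac{2\kappa}{9}\Big(\zeta+\frac k\kappa\Big)^2,$$

where we used $\mu\le\kappa/9$. The prefactor has modulus at most $2^{-1/4}$.

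In the passband $|k|\le\kappa z_0$, so $|\zeta+k/\kappa|\ge0.6\Delta$ whenever $|\zeta|\ge z_1$. Using $\int_t^\infty e^{-cs^2}ds\le e^{-ct^2}/2ct$, we obtain

$$\int_{|\zeta|>z_1}|M|\,d\zeta\le\frac{6.4}{\kappa\Delta}e^{-2N/25}.$$

Outside the crystal, $w\le\frac12e^{-\kappa(|z|-z_1)^2/2}$ and $|z|-z_1\ge0.4\Delta$. Cutting the profile at the facets therefore changes the PMF by at most $2.5\,e^{-2N/25}/\kappa\Delta$.

In the passband we also have $|\phi_0|\ge\sqrt{2\pi/(1.01\kappa)}\,e^{-L^2/8\sigma^2}$. Together these bounds give $|\phi/\phi_0-1|\le\epsilon$. The state $\psi_0$ obtained by replacing $\phi$ with $\phi_0$ is separable by Eq. (5), so Eq. (S1) applies.

For $\sigma=\infty$ we have $|\phi_0|^2=2\pi/\kappa$ and $|\alpha|^2=1/[2(p+q)]$. Therefore

$$\frac{\|\psi_0\|^2}{2\pi L}=\frac{(1-\delta)\,pq}{(p+q)(|a|p+|b|q)},$$

which equals $(1-\delta)B_*$ at $p/q=\sqrt{|b/a|}$. ∎

Higher-order dispersion adds a term $Q(x,y)$ to the mismatch. Suppose $|Q|\le Q_0$ in the passband, and narrow the filters so that $|a|p+|b|q=\kappa z_0-Q_0$. The exponent of $\phi_0$ changes by at most $LQ_0/2$, so $\epsilon$ is replaced by $(1+\epsilon)e^{LQ_0/2}-1$. At fixed $\delta$, the filter widths are $O(N/L)$, and so $LQ_0=O(N^2/L)$ for any smooth dispersion relation. Taking $\sigma=\infty$ and $N\propto\ln L$ gives $P\to1$ and $B\to(1-\delta)B_*$ as $L\to\infty$.

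To derive Eq. (7), let $\kappa\to\infty$. Then $\kappa|\phi(\kappa\zeta)|^2/2\pi$ converges uniformly to $e^{-\zeta^2/\sigma^2}$ on $|\zeta|\le z_0$. Its total integral is $\int|g|^2\le\int_{-L/2}^{L/2}e^{-z^2/\sigma^2}dz$, so its weight outside that interval is at most $\delta L+o(1)$.

Now let $\delta\to0$, and use $S=a(x+y)/\kappa\sigma$ and $D=a(x-y)/\kappa\sigma$. The joint intensity becomes proportional to $e^{-S^2-D^2}$ on the square $|S|,|D|\le r$, which has weight $\pi\,\mathrm{erf}^2(r)$. The two filters together pass the inscribed square $|S\pm D|\le r$, which has weight $\pi\,\mathrm{erf}^2(r/\sqrt2)$. Each filter alone also passes two of the four remaining triangles. These weights and the unfiltered rate $\sqrt\pi\,\mathrm{erf}(r)/2r$ give Eq. (7).

**Proof of Theorem 2.** We begin with an inequality. For $P=1$ it is an instance of the forward–reverse Brascamp–Lieb inequality [16], and we use the monotone transport method familiar from Ref. [17]. Averaging over shifted curves extends it to $P<1$.

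**Lemma.** *Let $a,b>0$, and let $\alpha,\phi$ be any square-integrable functions. Suppose $|\psi|\le|\alpha(x+y)\phi(ax+by)|$ almost everywhere, and that $\psi$ has purity $P$ with $\rho=\sqrt P-(2-2P)^{1/3}>0$. Then*

$$\|\psi\|\le\frac{\|\alpha\|\,\|\phi\|}{(\sqrt a+\sqrt b)\,\rho}.$$

*Proof.* Write $\psi/\|\psi\|=\sqrt{\lambda_1}\,u(x)v(y)+R$, where $u,v$ are the normalised leading Schmidt modes and $\|R\|^2\le1-P$. Let $X(t)$ and $Y(t)$, for $0<t<1$, be the quantile functions of $|u|^2$ and $|v|^2$. They are increasing, and almost everywhere $X'=|u(X)|^{-2}$ and $Y'=|v(Y)|^{-2}$.

Both $x+y$ and $ax+by$ increase along the curve $(X(t),Y(t+\theta))$, whose parameter range has length $1-|\theta|$. Hence

$$\int|\alpha|^2(X'+Y')\,dt\le\|\alpha\|^2,\qquad \int|\phi|^2(aX'+bY')\,dt\le\|\phi\|^2.$$

Also $(X'+Y')(aX'+bY')\ge(\sqrt a+\sqrt b)^2X'Y'$. By the Cauchy–Schwarz inequality, for almost every $\theta$,

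$$\frac{\|\alpha\|\|\phi\|}{\sqrt a+\sqrt b}\ge\int|\psi|\sqrt{X'Y'}\,dt\ge\|\psi\|\int\Big(\sqrt{\lambda_1}-\frac{|R|}{|uv|}\Big)dt.$$

In quantile coordinates, $|R|/|uv|$ has squared norm at most $1-P$ on the unit square. Average over $|\theta|\le h$, a band of area at most $2h$. The average of the last integral is at least $\sqrt P-h/2-\sqrt{(1-P)/2h}$. Choosing $h=(2-2P)^{1/3}$, or letting $h\to0$ if $P=1$, gives $\rho$. ∎

Since $\|\phi\|^2\le2\pi L$, the lemma gives $B\le B_*/\rho^2$ whenever $a,b>0$, for arbitrary filters. The case $a,b<0$ follows by reflecting $\phi$.

It remains to treat $a>0>b$, since the other ordering follows by exchanging the photons. Index the sources by $n$, and pass to a subsequence with $B_n\to B>0$. The norms $\|f_n\|$ are bounded. We show that the spectrum must spread out, that the filters then act classically on the time distribution, and that the lemma applies to that distribution.

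*Step 1: the weight of $|\psi_n|^2$ in any strip of fixed width, parallel to either axis, tends to zero uniformly in the position of the strip.*

It suffices to treat strips of unit width, and the two orientations are handled identically. Suppose that, along a subsequence, a strip $x_n\le x\le x_n+1$ has weight bounded below. Cut it into unit squares with weights $w_j$. Then $w_j\le M_j^2e_j$, where $M_j$ is the maximum of $|\phi_n|$ on the square and $e_j$ is the pump energy in its range of $x+y$.

We have $\sum e_j\le2$. The ranges of $ax+by$ have fixed length and bounded overlap, so Sobolev's inequality bounds $\sum M_j^2$ by a constant times $\|\phi_n\|^2+\|\phi_n'\|^2$. This is bounded because $|g_n|\le1$. Thus $\sum\sqrt{w_j}$ is bounded, and some square has weight bounded below. Shift the frequency origins to make this square $[0,1]^2$, which only multiplies $g_n$ by a linear phase.

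Write $\psi_n=u_n(x)v_n(y)+R_n$, where the first term is the leading Schmidt term and $\|u_n\|=\|v_n\|$. These norms are bounded below, and $\|R_n\|\to0$. Since $|\psi_n|\le L|\alpha_n(x+y)|$, projecting onto $v_n$ gives $|u_n|\le L/\|v_n\|$, and similarly for $v_n$.

The function $|u_nv_n|$ is therefore uniformly bounded, and must exceed a positive constant on a subset of the square whose area is bounded below. Remove the points where $|R_n|>\|R_n\|^{1/2}$. This leaves sets $E_n$, with areas bounded below, on which $\psi_n=u_nv_n(1+o(1))\neq0$ uniformly.

Consider the eight points

$$(x,y)+\varepsilon_1(h_1,0)+\varepsilon_2(0,h_2)+\varepsilon_3(h_3,-h_3),\qquad\varepsilon_j\in\{0,1\}.$$

For a subset $E$ of the unit square and each of these three directions $\mathbf e$, the Cauchy–Schwarz inequality gives $\int_{-1}^1|E\cap(E-h\mathbf e)|\,dh\ge|E|^2/2$. Apply this three times, as in Ref. [18]. The parameters $(x,y,h_1,h_2,h_3)$ for which all eight points lie in $E_n$ have measure at least $|E_n|^8/2048$.

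Let $\Pi_\pm$ denote the product over the four points with $\sum\varepsilon_j$ even or odd. Any function that is constant along one of the three directions has $\Pi_+=\Pi_-$. This applies to the pump, both filters, $u_n$ and $v_n$. On these configurations, therefore, $\Pi_+[\phi_n]-\Pi_-[\phi_n]\to0$ uniformly.

Pass to a subsequence on which $g_n$ converges weakly. Then $\phi_n$ converges locally uniformly to an entire function $\phi$ of the form (1). It is non-zero because the square retains positive weight. The analytic function $\Pi_+[\phi]-\Pi_-[\phi]$ is arbitrarily small on subsets of a fixed box whose measure is bounded below. Its zero set has positive measure, so it vanishes identically.

The three steps in $k$ are $ah_1$, $bh_2$ and $(a-b)h_3$, which are arbitrary. Hence $(\ln\phi)'''=0$ wherever $\phi\ne0$, and $\phi$ is the exponential of a quadratic. Being square-integrable, it is a Gaussian. Its Fourier transform then vanishes nowhere, which contradicts the finite length of the crystal.

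*Step 2: the filters do not move weight in time.*

Let $\chi(t_s,t_i)$ be a real function of the photon times that is the Fourier transform of a finite measure. As an operator, $\chi$ is an integral of frequency shifts $S_h$ against that measure. Put $T=T_sT_i$.

The quantity $|T_s(x+h)-T_s(x)|^2$ is at most the variation of $T_s$ between $x$ and $x+h$, and likewise for $T_i$. By Fubini's theorem, $\|[T,S_h]S_{h'}\psi_n\|^2$ is at most a constant times the total variation of the filters times the largest weight of $|\psi_n|^2$ in a strip of width $|h|$. Step 1 and dominated convergence give $\|[T,\chi]\chi\psi_n\|\to0$. Therefore

$$\|\chi\psi_n\|^2=\langle T\chi^2\psi_n,f_n\rangle=\langle T\chi\psi_n,\chi f_n\rangle+o(1)\le\|\chi\psi_n\|\,\|\chi f_n\|+o(1),$$

and so

$$\|\chi\psi_n\|^2\le\|\chi f_n\|^2+o(1). \tag{S2}$$

*Step 3: the limiting time distribution.*

Define $\tau$ and $z$ by $t_s=\tau+az$ and $t_i=\tau+bz$. Fourier transforming Eq. (1) gives the unfiltered time distribution

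$$\frac{2\pi}{a-b}\,|\tilde\alpha_n(\tau)|^2\,|g_n(z)|^2\,d\tau\,dz, \tag{S3}$$

with $\|\tilde\alpha_n\|=1$ and $g_n=0$ outside the crystal.

In Eq. (S2), take a smooth $\chi(z)$ that vanishes for $|z|\le L/2$ and equals one for $|z|\ge L$. It follows that the filtered photons satisfy $|t_s-t_i|\le(a-b)L$ with probability tending to one. Because $P\to1$, their joint time distribution approaches a product in total variation. After a suitable delay of each pump, both times therefore lie in a fixed bounded interval with probability tending to one.

Along a subsequence, the normalised time distribution converges weakly to a product of probability measures $\mu_s\otimes\mu_i$. Also $|\tilde\alpha_n|^2d\tau$ converges vaguely to a measure $\nu$ of mass at most one. Applying Eq. (S2) to all smooth, compactly supported $\chi$, and using $|g_n|\le1$, gives

$$LB\;\mu_s\otimes\mu_i\le\frac{1}{a-b}\,\nu(d\tau)\,\mathbf 1_{|z|\le L/2}\,dz.$$

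Since $a,b\ne0$, the marginals $\mu_s$ and $\mu_i$ have densities $F$ and $G$. We may then replace $\nu$ by its absolutely continuous part $A(\tau)\,d\tau$, where $\int A\le1$.

All points of the two supports satisfy $|t_s-t_i|\le(a-b)L/2$. The diameters of the supports consequently sum to at most $(a-b)L$, so $t_s+t_i$ lies in an interval $K$ of that length. Including the Jacobian,

$$LB\,F(t_s)G(t_i)\le\mathbf 1_K(t_s+t_i)\,\frac{1}{(a-b)^2}\,A\Big(\frac{|b|t_s+at_i}{a-b}\Big).$$

Apply the lemma to the separable function $\sqrt{LB\,FG}$, with the positive coefficients $|b|$ and $a$. The two dominating functions have squared norms $(a-b)L$ and at most $1/(a-b)$. Hence $LB\le LB_*$, as required.

Finally, suppose there are no filters. By Eq. (S3), $\tau$ and $z$ are independent for every $n$, and so also in the limit. The limiting $z$ is supported in the crystal and has density at most $1/[(a-b)LB]$.

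The Darmois–Skitovich theorem [19] states that if two linear forms in independent random variables, with all coefficients non-zero, are independent, then each variable is Gaussian or constant. Applied to $t_s$ and $t_i$, it makes $z$ Gaussian or constant. Both are impossible, so no subsequence has $B>0$. ∎

**Proof of Theorem 3.** Use $s=a(x+y)L/2$ and $u=a(x-y)L/2$. The filters pass $|s+u|\le7$ and $|s-u|\le7$. The PMF is $L\Phi(u)$, where

$$\Phi(u)=\frac{\sin0.433u-\sin0.606u+\sin0.690u-\sin0.9855u+\sin u}{u}.$$

Write $\Phi=Ae^{-\beta u^2}+E$, with $A=0.5318$ and $\beta=0.07275$. The first term times the pump $e^{-\beta s^2}$ is separable. Its weight in the passband is

$$W_0=A^2\frac{\pi}{2\beta}\,\mathrm{erf}^2(7\sqrt\beta)=6.014.$$

The remainder $E$ is even. Direct evaluation gives the following values, rounded to the last digit.

| $u$ | 0 | 0.5 | 1 | 1.5 | 2 | 2.5 | 3 | 3.5 |
|---|---|---|---|---|---|---|---|---|
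| $10^4E$ | −3.0 | −2.2 | −0.1 | 1.9 | 2.7 | 1.7 | −0.6 | −2.9 |

| $u$ | 4 | 4.5 | 5 | 5.5 | 6 | 6.5 | 7 | 7.5 |
|---|---|---|---|---|---|---|---|---|
| $10^4E$ | −3.7 | −2.3 | 0.7 | 3.1 | 1.6 | −6.8 | −24.2 | −50.7 |

With $\zeta=2z/L$, we have $|E''''|\le\int_0^1\zeta^4g\,d\zeta+12A\beta^2<0.066$. On each grid interval, the cubic through the four nearest nodes therefore differs from $E$ by at most $\frac3{128}\cdot2^{-4}\cdot0.066<0.97\times10^{-4}$. The cubic in turn differs from the linear interpolant by at most one eighth of the larger second difference at the two endpoints. Allowing for rounding,

$$10^4|E|\le\begin{cases}5.1,&|u|\le6,\\ 9.1,&6\le|u|\le6.5,\\ 26.5,&6.5\le|u|\le7.\end{cases} \tag{S4}$$

The total pump weight is $\sqrt{\pi/2\beta}<4.647$. At a given $u$, the pump weight inside the passband is at most $\min\{4.647,\,2(7-|u|)\}$. The error therefore has weight at most

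$$2\big[5.1^2(27.9)+9.1^2(0.75)+26.5^2(0.25)\big]\times10^{-8}<1.93\times10^{-5}.$$

Equation (S1) applies with $\epsilon^2=1.93\times10^{-5}/W_0<3.3\times10^{-6}$. It gives $1-P<7\times10^{-6}$ and a coincidence weight above $5.992$. Periodic poling has $\int\Phi^2du=\pi$, so

$$\eta>\frac{5.992}{4.647\,\pi}>0.41.$$

For $H$, we bound the weight of the region where the idler passes and the signal does not. In this region $s$ has the same sign as $u$, and $|s|\ge\big|7-|u|\big|$.

For $|u|\le7$, symmetry bounds the Gaussian term by half its weight outside the passband:

$$\tfrac12A^2\frac{\pi}{2\beta}\big[1-\mathrm{erf}^2(7\sqrt\beta)\big]<0.0462.$$

By Eq. (S4), the weight of the remainder is below $2.6\times10^{-5}$. The triangle inequality for the two amplitudes gives a total below $0.0485$.

For $u=7,8,\dots,14$, the values of $10^3\Phi$ are

$$12.6,\ -3.4,\ -15.2,\ -25.5,\ -38.1,\ -56.0,\ -76.3,\ -86.6.$$

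Since $|\Phi''|\le\int_0^1\zeta^2g\,d\zeta<0.0768$, linear interpolation gives $|\Phi(7+t)|\le0.023+0.011t$ for $0\le t\le7$. Beyond this, $|\Phi|\le5/14$. The weight from $|u|>7$ is thus at most

$$4.647\int_0^\infty\Phi(7+t)^2\,\mathrm{erfc}(\sqrt{2\beta}\,t)\,dt<0.0097.$$

Here we used $\int_0^\infty t^j\,\mathrm{erfc}(\sqrt{2\beta}\,t)\,dt=1.479,\ 1.718,\ 3.389$ for $j=0,1,2$. The range $t>7$ contributes less than $10^{-4}$.

Hence $H>5.992/(5.992+0.0485+0.0097)>0.99$. The other arm is identical because $\Phi$ is even. ∎
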